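\documentclass[twocolumn,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Corrections to the period of an earthquake model with random thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive corrections to the period $1-4\alpha$ seen in simulations of
the OFC earthquake model with random thresholds. For open boundaries
we prove that the mean recurrence time is proportional to the
dissipation within explicit factors, and that a narrow threshold
distribution of width $\sigma$ lengthens it by at least a constant
times $\sigma^2$ in large lattices. At weak coupling the period is
$1-4\alpha+2\alpha^2$ to second order, and coherence lasts
$1/(2\pi^2\sigma^2)$ cycles. For weak noise and periodic boundaries we
find the order of the shift, which depends on the pattern of slips,
and the width of the recurrence peaks. All estimates are uniform in
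the system size.
\end{abstract}

\maketitle

Bak, Tang and Wiesenfeld proposed self-organized criticality as a
route to scale invariance in slowly driven systems \cite{BTW}. Olami,
Feder and Christensen (OFC) extended the idea to dissipative systems
with an automaton version of the Burridge--Knopoff fault \cite{BK,OFC},
in which a slipping block passes a fraction $\alpha$ of its force to
each neighbor. The automaton soon turned out to contain a clock. With
periodic boundaries it settles into orbits of period
\begin{equation}
T=1-4\alpha \label{T}
\end{equation}
\cite{SGJ,Grassberger,MT}, and Herz and Hopfield proved phase locking
for related homogeneous, noiseless models \cite{HH}. Open boundaries
destroy these orbits \cite{MT,WD}. Nevertheless Ramos, Altshuler and
M{\aa}l{\o}y, who introduced random thresholds and a finite loading
step, found a peak at $T$ in the autocorrelation of the avalanches,
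which broadens with the noise \cite{RAM}. The same peak appears in
local recurrence times \cite{Kotani,Kawamura}. Yamamoto {\it et al}
saw it move when $\alpha$ fluctuates, and traced the shift to blocks
slipping above threshold, but found no shift for a random residual
force \cite{Yamamoto}. Noise also alters the avalanche sizes
\cite{Jagla} and the limit cycles of single sites \cite{Matin}. These
studies of open or noisy systems rest on simulations and approximate
arguments. To our knowledge, the accuracy of Eq.~(\ref{T}) in such
systems has not been established, and no formula for the effect of the
thresholds has been derived.

The model of Ref.~\cite{RAM} assigns a force $F_i$ and a threshold
$\theta_i$ to each of the $N=L^2$ blocks of a square lattice, with
$L\ge3$. Time is measured by the load: all forces grow in steps
$\delta$, or continuously if $\delta=0$. After each step the lattice
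relaxes in instantaneous parallel sweeps. In a sweep every block with
$F_i\ge\theta_i$ slips. Its force $s$ is removed, it draws a new
threshold, and each neighbor then receives a pulse $\alpha s$. With
open boundaries the pulses that leave the lattice are lost. We take
$0<\alpha<1/4$ and any initial forces in $[0,1]$. The thresholds are
independent and equal to $1+\xi$, with $\xi=\sigma\zeta$. Here $\zeta$
has unit variance and a smooth even density supported in
$[-\kappa,\kappa]$, for example a Gaussian with its tails smoothly cut
off. We call $p$ the density of $\xi$, put $b=\kappa\sigma$, and assume
$b,\delta\le1/2$. The OFC model is the case $\sigma=\delta=0$.

Slip number $n$ of block $i$ takes place at time $t_i^n$ and releases
$s_i^n=1+\xi_i^n+e_i^n$, which defines its overshoot $e_i^n\ge0$.
Brackets denote averages per slip: the expected sum over the slips of a
block up to time $t$, divided by their expected number. We let
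$t\to\infty$ along any sequence for which the averages converge, so no
ergodicity is assumed. The time spanned by $n$ cycles is
$R_n=t_i^{m+n}-t_i^m$, and its distribution gives the $n$th peak in the
autocorrelation of the slips of a block. The period of block $i$ is
$\tau_i=\langle R_1\rangle$, and $\bar\tau$ is its lattice average. The
depth $d_i$ is the distance from $i$ to the exterior. The positive
constants $c$, $C$, and those implied by $O(\cdot)$, may change from
line to line. They depend only on the law of $\zeta$, and also on
$\alpha$ when it appears as a subscript.

We prove three results. First: With open boundaries, $\tau_i\ge T$ for
every block, and
\begin{equation}
\bar\tau\le(1+b+\delta)\,\frac{1-4\alpha}{1-2\alpha}+O_\alpha(1/L)
\label{upper}
\end{equation}
for all values of the parameters. If $0<b\le\alpha/10$, and either
$\delta=0$ or $\delta\ge\sigma^2$, then
\begin{equation}
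\bar\tau\ge1-4\alpha+c_\alpha\sigma^2-O_\alpha(1/L). \label{lower}
\end{equation}
So the period is proportional to the dissipation, but with such noise
Eq.~(\ref{T}) does not become exact as $L\to\infty$.

Second: With open boundaries, $\sigma\le c$, $\alpha\le c\sigma$ and
$\delta\le\alpha$,
\begin{equation}
\tau_i=1-4\alpha+2\alpha^2
+O\Big(\alpha^2\sigma+\frac{\alpha^3}{\sigma}+\rho_i\Big),
\label{weak}
\end{equation}
where $\rho_i=\delta+\alpha2^{-d_i}$. The peaks obey
\begin{equation}
\Big\langle\Big|R_n-T\sum_{r=1}^n(1+\xi_i^{m+r})\Big|\Big\rangle
=O\big(\alpha+n(\alpha^2+\rho_i)\big). \label{weakpeak}
\end{equation}
Hence, as $\sigma\to0$ with $\alpha^2+\rho_i\ll\sigma^2$ and
$n\sigma^2$ bounded, $\langle\cos(2\pi R_n/T)\rangle$ approaches
$\exp(-2\pi^2\sigma^2n)$.

Third: Take periodic boundaries and start from a periodic orbit of the
OFC model. Such an orbit is specified by the times
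$\phi_i\in(-T,0]$ of the last slips, which differ on neighboring
blocks. Put $\mu_{ij}=1$ if $\phi_j>\phi_i$ and $\mu_{ij}=0$ otherwise,
so that $F_i(0)=-\phi_i+\alpha\sum_j\mu_{ij}$. Sums over $j$ always
run over the neighbors of $i$. The winding of a closed walk is the sum
of $\mu$ along its steps, and is at least 1. Let $\ell\ge2$ be the
largest ratio of length to winding. Suppose that $\sigma>0$ and
\begin{equation}
(1-\alpha)\Lambda<(1-b)T,\quad \Lambda=T+(1+4\alpha)b+\delta.
\label{lock}
\end{equation}
Then all blocks have the same period $\tau$, and
\begin{equation}
\frac{c\,T\sigma^2}{\sigma+T/\ell}\le\tau-T\le
\frac{C\sigma^2}{\sigma+T/\ell}+\delta. \label{shift}
\end{equation}
Moreover
\begin{equation}
\langle|R_n-nT-Z_n|\rangle\le2n(\tau-T)/T, \label{peak}
\end{equation}
where $Z_n$ is a centered sum of independent variables with total
variance $n(1+4\alpha^2)\sigma^2$.

The starting point is a force balance, of the kind used by Dhar for
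sandpiles \cite{Dhar} and by Wissel and Drossel, who neglected the
overshoot \cite{WD}. Let $A$ be the adjacency matrix,
$G=(1-\alpha A)^{-1}$ and $v=G{\bf1}$. Expanding $G$ in walks gives
$1-(4\alpha)^{d_i}\le Tv_i\le1$, and $Tv_i=1$ for periodic boundaries.
By induction over the sweeps, no force exceeds $(1+b+\delta)/T$. The
total force $u_i$ released by block $i$ satisfies
$F=F(0)+t{\bf1}-(1-\alpha A)u$, that is,
\begin{equation}
u(t)=vt+G[F(0)-F(t)]. \label{balance}
\end{equation}
Thus a block slips $O_\alpha(1)$ times per unit time, and it never
waits longer than $1+b+\delta$. The $\xi_i^n$ average to zero, so
\begin{equation}
\tau_i=(1+\langle e_i\rangle)/v_i\ \ge\ T(1+\langle e_i\rangle).
\label{exact}
\end{equation}
The problem is therefore to estimate the overshoot. A useful device is
to fix all thresholds except $\theta_i^n$. Until the corresponding
slip, the system evolves as in the {\it reference run} with
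$\theta_i^n=1+b$. Then $e_i^n$ is the distance from $\theta_i^n$ up to
the next value that $F_i$ takes in that run.

Equation (\ref{upper}) comes from the elastic energy
${\cal E}=\frac12F\cdot GF$, which is bounded. Loading raises it at the
rate $v\cdot F$. A sweep releasing the vector $s$ changes it by
\[
-s\cdot F+\tfrac12s\cdot(1-\alpha A)s\le-\tfrac12\,s\cdot s .
\]
Hence $\sum_i\langle s_i^2\rangle/2\tau_i\le\sum_iv_i\bar F_i$, where
$\bar F_i$ is the time average of the force. We have
$\langle s_i^2\rangle\ge\langle s_i\rangle^2=v_i^2\tau_i^2$. During
loading, $F_i$ is at most $1+b+\delta$ minus the time left until its
next slip. Since $\langle R_1^2\rangle\ge\tau_i^2$, this gives
$\bar F_i\le1+b+\delta-\tau_i/2$. Therefore
\[
\sum_iv_i(1+v_i)\tau_i\le2(1+b+\delta)\sum_iv_i .
\]
Replacing $v_i$ by $1/T$ changes both sides by $O_\alpha(L)$, and
$2T/(1+T)=T/(1-2\alpha)$. This proves Eq.~(\ref{upper}).

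Equation (\ref{lower}) is simple when $\delta\ge\sigma^2$. The values
of $F_i$ in the reference run are then at least $\sigma^2$ apart. For
$x\le\sigma^2$, the probability that $e_i^n<x$ is at most
$(2b/\sigma^2+2)\,x\max p\le Cx/\sigma^2$. So
$\langle e_i\rangle\ge c\sigma^2$, and Eq.~(\ref{exact}) applies.

Now let $\delta=0$. With probability one, each avalanche at $t>0$
starts from a single block. The lattice is bipartite, so neighbors
never slip in the same sweep. Order the slips by time and then by
sweep. To each interval $I$ between consecutive slips of a block assign
the charge $q(I)$, equal to 4 minus the number of pulses received in
$I$. Call a slip {\it hard} if $e>\alpha/10$. We claim that an interval
with $q\ge1$, on a block of depth greater than 42, has a hard slip
within distance 42 and time 2 of it.

Suppose that it has none. All slips in this region then have
$|s-1|\le\alpha/5$. The duration of an interval is its final slip minus
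the pulses received, and $\alpha$ times the number of pulses is below
$1.1$. The duration thus differs from $T+\alpha q$ by less than
$\alpha/2$, so $I\subset I'$ implies $q(I)\le q(I')$. Draw an arrow
$I\to I'$ whenever $I\subset I'$ and the two blocks are neighbors. A
neighbor that sends no pulse during $I$ accounts for one outgoing
arrow, and one that sends $k\ge1$ pulses accounts for $k-1$ incoming
arrows. Hence $q$ is the number of outgoing minus incoming arrows.

Let $B_r$ be the set reached from the given interval along at most $r$
arrows. All its members contain that interval, so there is at most one
per block and $|B_r|\le(2r+1)^2$. All have $q\ge1$, so at least
$|B_r|$ arrows leave $B_r$, and at most four of them end on the same
interval. Then $|B_{r+1}|\ge\frac54|B_r|$. This is impossible, since
$(5/4)^{40}>81^2$, and the claim follows.

Let $\bar e$ be the lattice average of $\langle e_i\rangle$. Hard slips
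occur at a total rate of at most $C_\alpha N\bar e$. By the claim,
intervals with $q\ge1$ occur at a rate of at most
$C_\alpha(N\bar e+L)$. Now $q\le4$, and the total charge accumulates at
a nonnegative rate because each slip sends at most four pulses. So
$\sum|q|$ also grows at a rate of at most $C_\alpha(N\bar e+L)$.

On the other hand, noise must create charge. In a time window of length
$M$, let $n_i$ count the slips of block $i$, let $E_i$ be the sum of
their overshoots, and let $\Xi_i$ be the sum of the $\xi$ that it
draws. Its charges add up to $4n_i-\sum_jn_j+O_\alpha(1)$, while
Eq.~(\ref{balance}) gives
\[
n_i=v_iM-\Xi_i-E_i+O_\alpha(1).
\]
For $M\ge C_\alpha$, the combination $Y=4\Xi_i-\sum_j\Xi_j$ is a
martingale sum of between $c_\alpha M$ and $C_\alpha M$ terms. Thus
$\mathbb EY^2\ge c_\alpha\sigma^2M$, and
$\mathbb EY^4\le C_\alpha\sigma^4M^2$ by Burkholder's inequality.
H\"older's inequality,
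\begin{equation}
\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}/(\mathbb EY^4)^{1/2},
\label{holder}
\end{equation}
gives $\mathbb E|Y|\ge c_\alpha\sigma\sqrt M$. We average over blocks
and consecutive windows, using
$\sum_i|4v_i-\sum_jv_j|=O_\alpha(L)$, and obtain
\[
c_\alpha\sigma\sqrt M\le C_\alpha M(\bar e+1/L)+C_\alpha .
\]
Taking $M$ to be a large multiple of $\sigma^{-2}$ gives
$\bar e+1/L\ge c_\alpha\sigma^2$, which proves Eq.~(\ref{lower}). It
also shows that a fraction of the slips that does not vanish with $L$
is triggered by neighbors.

We turn to the second result. Apart from slips at $t=0$, every
overshoot is now $O(\alpha)$. To each block we attach the clock
\[
a_n=\frac1{Tv_i}\Big[\sum_{r<n}s_i^r+\theta_i^n-(GF(0))_i\Big],
\]
whose value becomes known at slip $n-1$. Equation (\ref{balance}) and
$(G-1)F=O(\alpha)$ give
\begin{equation}
t_i^n=Ta_n+O(\alpha),\quad
a_{n+1}=a_n+1+\xi_i^{n+1}+\epsilon_i^n, \label{clock}
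\end{equation}
with $0\le\epsilon_i^n\le C[e_i^n+(4\alpha)^{d_i}]$. In particular,
each cycle lasts $1+O(\sigma)$. Let $d_i\ge2$, let $a'_m$ be the clock
of a neighbor, and let $\bar\epsilon$ be the largest value of
$\langle\epsilon\rangle$ on $i$ and its neighbors.

We first show that the two clocks are nearly equidistributed on the
scale $\sigma$. Let $g(x)=g_1(x/\sigma)/\sigma$, where $g_1$ is a fixed
smooth, even function of compact support and unit integral. Then
\begin{equation}
\Big\langle\sum_mg(a_n-a'_m)\Big\rangle
=1+O(\sigma+\bar\epsilon/\sigma^2), \label{pair}
\end{equation}
with a constant that depends on $g_1$. To see this we use the Poisson
equation of a random walk, a standard tool for Markov chains
\cite{Meyn}. Define $f$ by $\hat f=\hat g/(1+\hat p)$, so that
$f+p*f=g$. It is an even Schwartz function of integral $1/2$, rescaled
in the same way as $g$. Put $f^\circ(x)=\sum_{k\in\mathbb Z}f(x+k)$ and
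\[
\Psi(x)=2\sum_{k\ge1}\frac{\hat f(2\pi k)}{1-\hat p(2\pi k)}
\cos2\pi kx .
\]
Then $\Psi-p*\Psi=f^\circ-1/2$, and
\[
\Psi'(x)=-\frac1{\sigma^2}\sum_{k\ge1}H(2\pi k\sigma)
\frac{\sin2\pi kx}{\pi k},
\]
where $H(z)=z^2\hat f(z/\sigma)/[1-\hat p(z/\sigma)]$ is a Schwartz
function independent of $\sigma$. The partial sums of
$\sum\sin(2\pi kx)/k$ are uniformly bounded, so summation by parts
gives $|\Psi'|\le C/\sigma^2$.

List the slips of the two blocks in order, breaking ties by a fixed
rule. Let $X_k$ be the difference of their latest known clock values
after the $k$th slip. Then $|X_k|\le1+O(\sigma)$ and
\[
X_{k+1}=X_k\pm(1+\xi+\epsilon),
\]
where the sign is decided before $\xi$ is drawn. Since $\Psi$ has
period 1, the conditional mean of $\Psi(X_{k+1})$ is
$p*\Psi(X_k)$, up to an error $O(\epsilon/\sigma^2)$. Summing over $k$
shows that $f^\circ(X_k)$ has average
$1/2+O(\bar\epsilon/\sigma^2)$. The rapid decay of $f$ also gives
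\[
f^\circ(X_{k+1})=f(X_{k+1})+f(X_k\pm\xi)+O(\sigma+\epsilon/\sigma^2).
\]
Hence $g(X_k)=(f+p*f)(X_k)$ has average
$1/2+O(\sigma+\bar\epsilon/\sigma^2)$. There are $2+O(\sigma)$ values
of $k$ per slip of $i$, and each pair with $|a_n-a'_m|=O(\sigma)$
occurs exactly once among the $X_k$. This proves Eq.~(\ref{pair}).
Choosing $g_1\ge0$, we also see that the mean number of such pairs per
slip is $O(\sigma+\bar\epsilon/\sigma)$.

Consider now the reference run for $\theta_i^{n+1}$. Loading
contributes at most $\delta$ to the mean of $e_i^{n+1}$. A jump of
$F_i$ from $F$ to $F+J$ contributes
\[
\int_F^{F+J}(F+J-\theta)\,p(\theta-1)\,d\theta .
\]
If the jump is due to slip $m$ of a single neighbor, then
$J=\alpha[1+O(\sigma)]$. Also $F=a'_m-a_n+O(\alpha)$, because $F$ is
the elapsed time plus $O(1)$ pulses. As $p=O(1/\sigma)$ and
$p'=O(1/\sigma^2)$, the contribution is
\begin{equation}
\tfrac12\alpha^2p(a'_m-a_n-1)+O(\alpha^2+\alpha^3/\sigma^2),
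\label{jump}
\end{equation}
and it vanishes unless $|a'_m-a_n-1|\le2b$. Any $a'_m$ in this window
becomes known at time $t_i^n+O(\sigma)$, so it is the same in the
reference and actual runs. If its slip comes too late to produce a
jump, then $a'_m-a_n-1\ge b-O(\alpha)$. The first term of
(\ref{jump}) is then within the error, so we may count that slip too.
Every pair in the window has $|a'_{m-1}-a_n|=O(\sigma)$, and we have
just bounded the number of these pairs.

Two neighbors that slip in the same sweep alter this count by
$O(\alpha^2/\sigma)$. For that to happen their clocks must agree within
$O(\alpha)$. Both clock values are drawn at times $Ta_n+O(\sigma)$, a
cycle after the pair $(a_n,a'_{m-1})$ is known. The later draw lands
within $O(\alpha)$ of the earlier one with conditional probability
$O(\alpha/\sigma)$. These events therefore fit within the error in
(\ref{jump}).

Finally, $a'_m-1=a'_{m-1}+\xi+\epsilon$, with $\xi$ drawn after the
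relevant $a_n$ is known. Averaging over $\xi$ replaces $p(a'_m-a_n-1)$
by $p*p\,(a'_{m-1}-a_n)$, with an error $O(\epsilon/\sigma^2)$. We
apply Eq.~(\ref{pair}) with $g=p*p$ to the four neighbors and find
\begin{equation}
\langle e_i\rangle=2\alpha^2+O\Big(\alpha^2\sigma
+\frac{\alpha^3}{\sigma}+\delta
+\frac{\alpha^2}{\sigma^2}\,\bar\epsilon\Big). \label{closure}
\end{equation}
Let $D_d$ be the largest $\langle e_i\rangle$ at depth $d$ or more.
Then $D_1=O(\alpha)$, and for small $\alpha/\sigma$
Eq.~(\ref{closure}) gives
\[
D_d\le C(\alpha^2+\delta)+\tfrac14\big[D_{d-1}+(4\alpha)^{d-1}\big].
\]
Hence $D_d=O(\alpha^2+\delta+\alpha2^{-d})$ and
$\bar\epsilon=O(\alpha^2+\rho_i)$. Equations (\ref{closure}) and
(\ref{exact}) now give Eq.~(\ref{weak}), which for $d_i=1$ follows from
$D_1=O(\alpha)$. Summing the increments in Eq.~(\ref{clock}) gives
Eq.~(\ref{weakpeak}).

For the third result we regard $\phi_i$ as the time of a slip number 0,
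with $\xi_i^0=e_i^0=0$. We first bound the age of a block, meaning the
time since its last slip, by an ordering argument similar to those of
Ref.~\cite{HH}. In a stable state, the block whose last slip came first
has since received pulses from all four neighbors. Its age plus
$4\alpha(1-b)$ is thus less than $1+b$. It follows that no age ever
exceeds $\Lambda$.

Suppose that so far neighbors have slipped in strict alternation, and
that no slip has exceeded $\Lambda/T$. A block still waiting for one of
its four pulses has a force of at most
$\Lambda+3\alpha\Lambda/T=(1-\alpha)\Lambda/T$. By Eq.~(\ref{lock}) it
cannot slip. A block with all four pulses has a force of at most
$\Lambda/T$. Both properties therefore persist forever. All blocks
share a period $\tau\le\Lambda<4T/3$ and a mean overshoot
$\langle e\rangle=(\tau-T)/T$. The force balance over one cycle is
\begin{align}
t_i^n-t_i^{n-1}&=T+\eta_i^n+e_i^n-\alpha\sum_je_j^{n-\mu_{ij}},
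\label{cycle}\\
\eta_i^n&=\xi_i^n-\alpha\sum_j\xi_j^{n-\mu_{ij}}.\nonumber
\end{align}
Summing over $n$ cycles gives Eq.~(\ref{peak}), with
$Z_n=\sum_r\eta_i^{m+r}$.

The lower bound in Eq.~(\ref{shift}) concerns the lags
$\gamma_{ij}^n=t_i^n-t_j^{n-\mu_{ij}}\ge0$. Around a closed walk of
winding $w$ their means add up to $w\tau$. On a walk that attains
$\ell$, some bond thus has $\langle\gamma\rangle\le\tau/\ell$. By
Eq.~(\ref{cycle}), $\gamma^{n+M}-\gamma^n$ consists of overshoot terms,
of mean absolute value at most $4M\langle e\rangle$, plus a linear
combination $Y$ of independent $\xi$. At least $M$ coefficients of $Y$
are 1 or more, so Eq.~(\ref{holder}) gives
$\mathbb E|Y|\ge c\sigma\sqrt M$. The lags are nonnegative, and
therefore
\[
c\sigma\sqrt M\le2\tau/\ell+4M\langle e\rangle .
\]
The choice $M=\lceil(4\tau/c\sigma\ell)^2\rceil$ yields the bound.

For the upper bound put $h=T/2\ell$. If $b>h/4$, it follows from
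$\tau\le\Lambda$. Otherwise we trace a slip back in time, as in the
max-plus theory of synchronized events \cite{BCOQ}. A slip in the first
sweep of an avalanche at $t>0$ has $e\le\delta$, so
$t_i^n\le t_i^{n-1}+T+\delta+\eta_i^n$, and we step back to slip $n-1$
of the same block. For the first sweep at $t=0$ we use instead
$0\le T+\delta+\eta_i^1$, which holds by Eq.~(\ref{lock}). Any other
slip has $t_i^n=t_j^{n-\mu_{ij}}$ for a triggering neighbor, and we
step sideways to that slip. Suppose that the path makes $k$ sideways
steps, whose $\mu$ add up to $W$. Then
\[
t_i^n\le(n-W)(T+\delta)+{\sum}'\eta ,
\]
where the sum is over the backward steps. Erasing loops shows that
$k\le N+\ell W$.

Let $i_r$ be the block at which the path leaves slip number $r$, and
put $\tilde\eta_i^r=\xi_i^r-\alpha\sum_j\xi_j^r$. Replacing $\sum'\eta$
by $\sum_{r=1}^n\tilde\eta_{i_r}^r$ costs at most $2b$ for each run of
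backward steps and $2b$ for each skipped number. The total is at most
$4bk+2b\le hk+2b$. Hence
\[
t_i^n\le n(T+\delta)+2hN+2b+\max_iy_i^n ,
\]
where $y^0=0$ and, in terms of the lattice distance,
\[
y_i^r=\max_{i'}\big[y_{i'}^{r-1}+\tilde\eta_{i'}^r
-h\,{\rm dist}(i,i')\big].
\]

To control this maximum uniformly in $N$, take a smooth nondecreasing
function $\chi$, equal to 0 on $(-\infty,-1]$ and to 1 on
$[-1/2,\infty)$, and define
\[
\Phi(y)=\sum_i\exp(5y_i/h)\prod_j\chi\Big(\frac{y_i-y_j}h\Big).
\]
The maximization over $i'$ cannot increase $\Phi$. A block that it
raises ends up $h$ below a neighbor, so its term vanishes, and the
other terms can only decrease. Next, a block whose product is less than
1 has a neighbor higher by more than $h/2$. Following such neighbors
uphill until the product is 1, we get
\[
\sum_i\exp(5y_i/h)\le\Phi\sum_{k\ge0}\big[4\exp(-5/2)\big]^k\le2\Phi .
\]
The vector $\tilde\eta^r$ is centered and independent of $y^{r-1}$, and
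its entries are bounded by $h/2$. Term $i$ of $\Phi$ involves five
coordinates, and its second derivatives are at most
$Ch^{-2}\exp(5y_i/h)$. Taylor's formula then gives
\[
\mathbb E\Phi(y^r)\le(1+C\sigma^2/h^2)\,\mathbb E\Phi(y^{r-1}).
\]
Since $\Phi\ge\exp(5\max_iy_i/h)$, Markov's inequality and the
Borel--Cantelli lemma show that
$\limsup_n\max_iy_i^n/n\le C\sigma^2/h$ with probability one. Thus
$\tau\le T+\delta+C\sigma^2/h$. As $\sigma\le b\le h/4$, this completes
the proof of Eq.~(\ref{shift}).

The noisy system remembers its pattern of slips through $\ell$. If
$k\ge2$ divides $L$, the plane wave
$\phi_{(x,y)}=-T\,[(x+y)\bmod k]/k$ has $\ell=k$. At fixed $\alpha$ and
$\delta=0$, the shift therefore ranges from order $\sigma^2$ for a
checkerboard to order $\sigma$ for waves longer than $1/\sigma$. For
bounded $\ell$ and $n\ll\sigma^{-2}$ the error in Eq.~(\ref{peak}) is
negligible, and the $n$th peak has width
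$\sigma\sqrt{n(1+4\alpha^2)}$. The conditions on the noise are mild.
For $\alpha=0.2$ and $\delta=10^{-4}$, as in Ref.~\cite{RAM},
Eq.~(\ref{lower}) allows $b\le0.02$ and Eq.~(\ref{lock}) allows
$b\le0.024$. At $\sigma=0.001$ these cutoffs lie 20 and 24 standard
deviations from the mean.

Some questions remain open. For open boundaries and $\sigma\ll\alpha$
we have only the bounds (\ref{upper}) and (\ref{lower}), and we have
not closed the gap between them. These bounds concern the mean
recurrence time, which may exceed the most probable one, so they are
compatible with the peak positions reported in
Refs.~\cite{RAM,Kotani,Yamamoto}. We have also not computed the terms
of the avalanche autocorrelation that involve two different blocks.

In conclusion, the period of the OFC model with random thresholds is
$1-4\alpha$ corrected by the mean overshoot. With open boundaries,
elastic energy balance keeps the period proportional to the
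dissipation, while narrow threshold noise forces a correction of at
least order $\sigma^2$. The correction is $2\alpha^2$ at weak coupling,
and of order $\sigma^2/(\sigma+1/\ell)$ for weakly perturbed,
continuously loaded periodic orbits. In both regimes the recurrence
peaks broaden diffusively, at a rate that we have determined and that
does not depend on the size of the system.

\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett.
{\bf 59}, 381 (1987).
\bibitem{BK} R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am.
{\bf 57}, 341 (1967).
\bibitem{OFC} Z. Olami, H. J. S. Feder, and K. Christensen, Phys. Rev.
Lett. {\bf 68}, 1244 (1992).
\bibitem{SGJ} J. E. S. Socolar, G. Grinstein, and C. Jayaprakash, Phys.
Rev. E {\bf 47}, 2366 (1993).
\bibitem{Grassberger} P. Grassberger, Phys. Rev. E {\bf 49}, 2436
(1994).
\bibitem{MT} A. A. Middleton and C. Tang, Phys. Rev. Lett. {\bf 74},
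742 (1995).
\bibitem{HH} A. V. M. Herz and J. J. Hopfield, Phys. Rev. Lett.
{\bf 75}, 1222 (1995); J. J. Hopfield and A. V. M. Herz, Proc. Natl.
Acad. Sci. USA {\bf 92}, 6655 (1995).
\bibitem{WD} F. Wissel and B. Drossel, Phys. Rev. E {\bf 74}, 066109
(2006).
\bibitem{RAM} O. Ramos, E. Altshuler, and K. J. M{\aa}l{\o}y, Phys.
Rev. Lett. {\bf 96}, 098501 (2006).
\bibitem{Kotani} T. Kotani, H. Yoshino, and H. Kawamura, Phys. Rev. E
{\bf 77}, 010102(R) (2008).
\bibitem{Kawamura} H. Kawamura, T. Yamamoto, T. Kotani, and H. Yoshino,
Phys. Rev. E {\bf 81}, 031119 (2010).
\bibitem{Yamamoto} T. Yamamoto, H. Yoshino, and H. Kawamura,
arXiv:1002.3865 (2010).
\bibitem{Jagla} E. A. Jagla, Phys. Rev. E {\bf 81}, 046117 (2010).
\bibitem{Matin} S. Matin, C.-K. Pun, H. Gould, and W. Klein,
arXiv:1903.12652 (2019).
\bibitem{Dhar} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990).
\bibitem{Meyn} S. P. Meyn and R. L. Tweedie, {\it Markov Chains and
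Stochastic Stability} (Springer, London, 1993).
\bibitem{BCOQ} F. Baccelli, G. Cohen, G. J. Olsder, and J.-P. Quadrat,
{\it Synchronization and Linearity} (Wiley, Chichester, 1992).
\end{thebibliography}

\end{document}
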